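\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[Endpoint Littlewood-Paley inequalities]
{Sharp weighted endpoint bounds in the Littlewood-Paley inequality for arbitrary intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42A45, 42A55}
\keywords{Rubio de Francia square function, $A_1$ weights, Weak type estimates, Fefferman-Stein inequality}

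\begin{abstract}
We determine how the weak type $(2,2)$ norms of Rubio de Francia's square functions depend on the $A_1$ constant $t$ of the weight. The exact order is $t$ for sharp frequency cut-offs and $(t\log\log t)^{1/2}$ for smooth ones. This settles a problem of Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal. We also show that, for $K$ intervals, the best constant in the strong Fefferman-Stein inequality with the maximal operator $M_s$ has order $(\log\log K)^{1/s}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cI$ be a family of pairwise disjoint bounded intervals in $\bR$, and let $S_I$ be the Fourier multiplier operator with symbol $\one_I$. Rubio de Francia \cite{RdF} proved that the square function
$$
\cS f:=\Big(\sum_{I\in\cI}|S_If|^2\Big)^{1/2}
$$
satisfies, for $p\in(2,\infty)$ and every Muckenhoupt weight $w\in A_{p/2}$,
\begin{equation}\label{rdf}
\|\cS f\|_{L_p(w)}\leq N(p,w)\|f\|_{L_p(w)}.
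\end{equation}
He conjectured that \eqref{rdf} remains true for $p=2$ and $w\in A_1$. Counterexamples were found very recently by Shakhmurov and Shahmurov \cite{SS} and by Kr\'ol \cite{Kr26}. The weak type inequality does hold at this endpoint \cite{Kr14}, and this paper is about its sharp form.

The operator $\cS$ has a smooth companion. Fix an integer $D\geq10$. Let $\Phi_I$ be the set of smooth functions $m$ on $\bR$ which vanish outside $I$ and satisfy $|m^{(j)}|\leq|I|^{-j}$ for $0\leq j\leq D$, and put
$$
\cG f:=\Big(\sum_{I\in\cI}\sup_{m\in\Phi_I}|\check m*f|^2\Big)^{1/2}.
$$
The best endpoint bounds known to us are those of Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal \cite{DFPR}:
\begin{align}
\|\cS\|_{L_2(w)\to L_{2,\infty}(w)}&\leq N\big([w]_{A_1}[w]_{A_\infty}\log(e+[w]_{A_\infty})\big)^{1/2},\label{old1}\\
\|\cG\|_{L_2(w)\to L_{2,\infty}(w)}&\leq N\big([w]_{A_1}\log(e+[w]_{A_\infty})\big)^{1/2}.\label{old2}
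\end{align}
These authors showed that the powers are optimal and left open whether the logarithms are needed. They expected the logarithm in \eqref{old1} to be necessary if Rubio de Francia's conjecture were false, as it is now known to be.

We solve this problem for both operators. The logarithm in \eqref{old1} can be deleted. The one in \eqref{old2} can be replaced by a double logarithm, and by nothing smaller. More precisely, as $t\to\infty$,
\begin{equation}\label{new}
\begin{aligned}
\sup_{\cI}\sup_{[w]_{A_1}\leq t}\|\cS\|_{L_2(w)\to L_{2,\infty}(w)}&\asymp t,\\
\sup_{\cI}\sup_{[w]_{A_1}\leq t}\|\cG\|_{L_2(w)\to L_{2,\infty}(w)}&\asymp (t\log\log t)^{1/2}.
\end{aligned}
\end{equation}

The same method measures the failure of the strong inequality. If $\cI$ has at most $K$ members, $K\geq16$, and $s\in(1,\infty)$, then for every weight $w$
\begin{equation}\label{new2}
\int_{\bR}(\cS f)^2w\,dx\leq N(s)(\log\log K)^{1/s}\int_{\bR}|f|^2\,(M(w^s))^{1/s}dx,
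\end{equation}
and the order in $K$ is exact for each $s$.

\vspace{2mm}

Let us place these results among earlier ones. The first quantitative weak type bound for $\cS$ is due to Garg, Roncal and Shrivastava \cite{GRS}. It exceeds \eqref{old1} by the square root of a logarithm. Rubio de Francia's conjecture was verified in \cite{DFPR} for even radially decreasing weights and for the Walsh system. Fl\'orez-Amatriain \cite{FA} obtained Fefferman-Stein inequalities with Orlicz maximal operators, of strong type for $p>2$ and of weak type for $p=2$, and ruled out strong ones at $p=2$. The weak type bounds in \cite{GRS,DFPR,FA} come from sparse domination. For the Hilbert transform the weak type $(1,1)$ norm has exact order $t\log t$, by \cite{LOP,LNO}. Hence the logarithm is necessary for sparse operators, and the second line of \eqref{new} does not hold for the sparse square function which dominates $\cG$ in \cite{DFPR}.

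\vspace{2mm}

Our starting point is the proof of the parabolic Littlewood-Paley inequality by Kim, Kim and Lim \cite{KKL}. There $f$ is cut into a near part, controlled by a global $L_2$ estimate, and a far part, controlled by a maximal function of $|f|^2$. Parseval's identity takes the place of pointwise kernel bounds. For arbitrary intervals, such a local use of Parseval's identity goes back to \cite{RdF}. We change the scheme in two ways. First, the cut is made along the level sets of $Mw$ and not around a fixed cube. The far parts then decompose into disjoint pieces of $f$, whose contributions can be added absolutely. This removes the logarithm for $\cS$. Second, we move the cut $L$ wavelengths away. This costs a factor $L$ in the near part and gains $e^{-L}$ in the far part, and the best choice of $L$ gives the double logarithms.

The treatment of the near part is close in spirit to the local orthogonality arguments of \cite{DFPR}. The lower bounds use lacunary products, which also appear in \cite{SS}. The qualitative failure of \eqref{rdf} at $p=2$ belongs to \cite{SS,Kr26}. What we need is a construction with the optimal rate, and an iteration of it that makes the loss visible in the weak norm.

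\vspace{2mm}

We use the following notation. We write $\mathrm e(x):=e^{2\pi ix}$ and $\hat f(\xi):=\int f(x)\mathrm e(-x\xi)dx$, and $\check m$ or $m^\vee$ is the inverse transform of $m$. For a bounded interval $R$, $x_R$ is its center, $\lambda R$ is the concentric interval of length $\lambda|R|$, and $\langle h\rangle_R$ is the mean of $h$ over $R$. The maximal function $Mh(x)$ is the supremum of $\langle|h|\rangle_R$ over the open intervals $R\ni x$, and $M_qh:=(M|h|^q)^{1/q}$. A weight is a nonnegative locally integrable function which is not zero a.e. We put $w(E):=\int_Ew\,dx$,
$$
[w]_{A_1}:=\Big\|\frac{Mw}{w}\Big\|_\infty,\qquad
[w]_{A_\infty}:=\sup_R\frac1{w(R)}\int_RM(w\one_R)\,dx,
$$
so that $1\leq[w]_{A_\infty}\leq[w]_{A_1}$. The quantity $\|g\|_{L_{2,\infty}(w)}:=\sup_{\lambda>0}\lambda\,w(|g|>\lambda)^{1/2}$ is equivalent to a norm, with absolute constants. Unweighted norms are written $\|\cdot\|_p$ and $\|\cdot\|_{2,\infty}$. The letters $N$ and $c$ stand for positive constants, which may change from line to line and depend at most on $D$ and on the displayed parameters. For $t\geq1$ we set
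$$
\ell(t):=\log\log(e^et)\geq1.
$$

\section{Main results}

In the first two theorems $\cI$ is a family of pairwise disjoint bounded intervals and $f\in L_2(\bR)$. They are proved in Section \ref{upper}. The third theorem shows that they are optimal, and is proved in Section \ref{lower}.

\begin{thm}\label{weak}
For every weight $w$ with $[w]_{A_\infty}<\infty$,
\begin{align}
\|\cS f\|^2_{L_{2,\infty}(w)}&\leq N\,[w]_{A_\infty}\int_{\bR}|f|^2Mw\,dx,\label{weakS}\\
\|\cG f\|^2_{L_{2,\infty}(w)}&\leq N\,\ell([w]_{A_\infty})\int_{\bR}|f|^2Mw\,dx.\label{weakG}
\end{align}
\end{thm}

\begin{thm}\label{strong}
Let $s\in(1,\infty)$ and $\#\cI\leq K$. Then for every weight $w$,
$$
\int_{\bR}(\cS f)^2w\,dx\leq N(s)\,\ell(K)^{1/s}\int_{\bR}|f|^2M_sw\,dx.
$$
\end{thm}

\begin{thm}\label{sharp}
(i) For every $t\geq1$ there are a bounded weight $w$ with $[w]_{A_1}\leq t$, a finite family $\cI$ and a Schwartz function $f\neq0$ such that
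$$
\|\cG f\|^2_{L_{2,\infty}(w)}\geq c\,t\,\ell(t)\int_{\bR}|f|^2w\,dx.
$$

(ii) For every $s\in(1,\infty)$ and $K\geq1$ there are a bounded weight $w$, a family $\cI$ with $\#\cI\leq K$ and a Schwartz function $f\neq0$ such that
$$
\int_{\bR}(\cS f)^2w\,dx\geq c\,\ell(K)^{1/s}\int_{\bR}|f|^2M_sw\,dx.
$$
\end{thm}

As usual, operators are extended from $L_2(\bR)\cap L_2(w)$ to $L_2(w)$ by density.

\begin{corollary}
For $w\in A_1$,
\begin{align*}
\|\cS\|_{L_2(w)\to L_{2,\infty}(w)}&\leq N\big([w]_{A_1}[w]_{A_\infty}\big)^{1/2},\\
\|\cG\|_{L_2(w)\to L_{2,\infty}(w)}&\leq N\big([w]_{A_1}\ell([w]_{A_\infty})\big)^{1/2},
\end{align*}
and both relations in \eqref{new} hold.
\end{corollary}

\begin{proof}
Everything except the lower bound for $\cS$ follows from Theorems \ref{weak} and \ref{sharp}(i). That bound is known (see \cite{DFPR}), and we recall the standard example. Let $t\geq2$, $w=|x|^{2/t-1}$ and $f=\one_{(0,1)}$. Then $[w]_{A_1}\leq t$ and $\|f\|^2_{L_2(w)}=t/2$. On $(-e^{-t/2},0)$, a set of $w$-measure $t/(2e)$, we have
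$$
|S_{(0,\infty)}f(x)|=\frac1{2\pi}\log\frac{1+|x|}{|x|}\geq\frac t{4\pi}.
$$
It remains to take $\cI=\{(0,r)\}$ with $r$ large.
\end{proof}

We shall need the sharp reverse H\"older inequality \cite[Theorem 2.3]{HPR}: for every interval $R$,
\begin{equation}\label{rhi}
\langle w^{1+\varepsilon}\rangle_R\leq2\langle w\rangle_R^{1+\varepsilon},\qquad \varepsilon:=\frac1{4[w]_{A_\infty}}.
\end{equation}

\begin{remark}
Let $w\in A_1$ and $s=1+\varepsilon$. By \eqref{rhi} we have $M_sw\leq2[w]_{A_1}w$, so Theorem \ref{strong} gives
$$
\|\cS\|_{L_2(w)\to L_2(w)}\leq N(w)\,\ell(K)^{\theta},\qquad\theta=\frac1{2(1+\varepsilon)}<\frac12.
$$
Conversely, let $\theta\in(0,1/2)$ and $s=1/(2\theta)$. The weights $M_sw$ from Theorem \ref{sharp}(ii) have $A_1$ constant at most $N(s)$, by \eqref{CR} below. Since $w\leq M_sw$, the norm of $\cS$ on $L_2(M_sw)$ is at least $c\,\ell(K)^\theta$.
\end{remark}

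\section{Some preliminary estimates}

For a weight $h$ and a bounded interval $R$ put
$$
h^*_R:=\sup_{R'\supset R}\langle h\rangle_{R'},
$$
where $R'$ runs over bounded intervals. Let $R\vee Q$ be the smallest interval containing $R$ and $Q$. If $R'\supset R$ then $|R'\vee Q|/|R'|\leq|R\vee Q|/|R|$, and therefore
\begin{equation}\label{lip}
h^*_R\leq\frac{|R\vee Q|}{|R|}\,h^*_Q.
\end{equation}
Thus the numbers $h^*_R$ are either all finite or all infinite. In the second case $Mh\equiv\infty$ and our upper bounds are trivial, so we exclude it. In the interior of $R$,
\begin{equation}\label{local}
h^*_R\leq Mh\leq M(h\one_{3R})+2h^*_R.
\end{equation}
The weak type $(1,1)$ of $M$ now gives
\begin{equation}\label{dist}
|\{x\in R:Mh(x)>\lambda h^*_R\}|\leq N|R|/\lambda,\qquad\lambda>0.
\end{equation}
In particular $0<Mh<\infty$ a.e.

\vspace{2mm}

By monotone convergence we may assume in this section and the next that $\cI$ is finite, say $\#\cI\leq K$, and that its members are open. For $I\in\cI$ let $\cJ(I)$ be the set of maximal dyadic intervals $J$ with $8J\subset I$. These intervals partition $I$, and
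\begin{equation}\label{whitney}
2|J|\leq\operatorname{dist}(\xi,\bR\setminus I)\leq11|J|,\qquad\xi\in4J.
\end{equation}
Hence $\cJ(I)$ has at most $N$ members of each length. Moreover the intervals $4J$, where $J\in\cJ:=\bigcup_I\cJ(I)$, have bounded overlap. Take nonnegative smooth functions $\theta_J$, supported in $2J$, with
$$
\sum_{J\in\cJ(I)}\theta_J=\one_I,\qquad|\theta_J^{(j)}|\leq N|J|^{-j}\quad(0\leq j\leq10).
$$
From now on $Q$ denotes a dyadic interval, and $Q\sim J$ means that $J\in\cJ$ and $4|Q||J|=1$. We put
$$
\rho_Q(x):=1+\frac{|x-x_Q|}{|Q|},\qquad\chi_Q:=\rho_Q^{-10}.
$$

Let $L\geq1$ be an integer. No constant below depends on $L$ or $K$. We use a classical cut-off made by repeated convolution (cf. \cite[Chapter I]{Ho}). Let $\hat\phi$ be the convolution of $\one_{[-3/8,3/8]}$ with $L$ copies of $4L\one_{[-1/(8L),1/(8L)]}$. Then $\one_{[-1/4,1/4]}\leq\hat\phi\leq\one_{[-1/2,1/2]}$ and
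\begin{equation}\label{phi}
|\phi(y)|\leq\frac1{|y|}\Big(\frac{4L}{\pi|y|}\Big)^L\leq\frac{4Le^{-L}}{y^2},\qquad|y|\geq4L.
\end{equation}
For $Q\sim J$ let $\xi_J$ be the center of $J$, and define
$$
\phi_J(x):=\frac{\mathrm e(\xi_Jx)}{|Q|}\,\phi\Big(\frac x{|Q|}\Big),\qquad
\cE_Q(f):=\Big(\sum_{J:\,Q\sim J}|\phi_J*f(x_Q)|^2\Big)^{1/2}.
$$

\begin{lemma}\label{bessel}
For $J\in\cJ$, bounded $m$ and $f\in L_2(\bR)$,
\begin{equation}\label{expansion}
(m\theta_J)^\vee*f=\sum_{Q:\,Q\sim J}\phi_J*f(x_Q)\,|Q|\,(m\theta_J)^\vee(\cdot-x_Q),
\end{equation}
with convergence in $L_2(\bR)$ and uniformly. Moreover
$$
\sum_Q|Q|\,\cE_Q(f)^2\leq N\|f\|_2^2.
$$
\end{lemma}

\begin{proof}
The function $\hat\phi_J\hat f$ is supported in $4J$, an interval of length $1/|Q|$. Its Fourier series on that interval is
$$
\sum_{Q:\,Q\sim J}|Q|\,\phi_J*f(x_Q)\,\mathrm e(-x_Q\xi).
$$
Since $\hat\phi_J=1$ on $2J$, multiplication by $m\theta_J$ gives \eqref{expansion}. By Parseval's identity, $\sum_Q|Q|\cE_Q(f)^2=\sum_J\|\hat\phi_J\hat f\|_2^2$. The bounded overlap of the intervals $4J$ finishes the proof.
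\end{proof}

The next lemma controls the far part. For $q=2$ it rests on Parseval's identity and does not involve $K$.

\begin{lemma}\label{far}
Let $q\in(1,2]$ and $r\geq4L$, and let $f\in L_2(\bR)$ vanish outside a set $X$. Then
$$
\sum_{Q:\ \operatorname{dist}(x_Q,X)\geq r|Q|}\cE_Q(f)\one_Q\leq NK^{\frac1q-\frac12}\,\frac{Le^{-L}}r\,M_qf.
$$
\end{lemma}

\begin{proof}
We may assume $X\neq\emptyset$. Fix $x$ and an interval $Q\ni x$ from the sum. Put $r_Q:=\operatorname{dist}(x_Q,X)/|Q|\geq r$ and $f_Q(y):=f(x_Q-|Q|y)$. Then
$$
\phi_J*f(x_Q)=\int_{|y|\geq r_Q}\mathrm e(\xi_J|Q|y)\,\phi(y)f_Q(y)\,dy.
$$
The numbers $\xi_J|Q|$ with $Q\sim J$ are distinct points of $\frac18\bZ$. So the Hausdorff-Young inequality applies on each of the two components of $U_j:=\{y:0\leq|y|-r_Q-8j<8\}$. Together with \eqref{phi} and H\"older's inequality it yields
\begin{align*}
\Big(\sum_{J:\,Q\sim J}|\phi_J*f(x_Q)|^{q'}\Big)^{1/q'}
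&\leq NLe^{-L}\sum_{j\geq0}(r_Q+8j)^{-2}\|f_Q\one_{U_j}\|_q\\
&\leq NLe^{-L}r_Q^{-1/q'}\Big(\int_{|y|\geq r_Q}\frac{|f_Q(y)|^q}{y^2}\,dy\Big)^{1/q}\\
&\leq NLe^{-L}r_Q^{-1}M_qf(x).
\end{align*}
The sum on the left has at most $NK$ terms. Passing from the exponent $q'$ to $2$ therefore costs $NK^{1/q-1/2}$.

Finally, $\operatorname{dist}(x_Q,X)$ is within a factor $2$ of $d:=\operatorname{dist}(x,X)$. Hence $|Q|\leq2d/r$ and $r_Q^{-1}\leq2|Q|/d$. There is only one $Q\ni x$ of each length, so $\sum_Qr_Q^{-1}\leq8/r$.
\end{proof}

Now fix a weight $w$ and a number $B$ such that
\begin{equation}\label{B}
w^*_Q\leq B\,w^*_{8LQ}\quad\text{for all }Q.
\end{equation}
By \eqref{lip}, one can always take $B=8L$. For $k\in\bZ$ define
$$
\cQ_k:=\{Q:2^k<w^*_Q\leq2^{k+1}\},\qquad X_k:=\{x:B\,Mw(x)\leq2^k\}.
$$
For $Q\in\cQ_k$ we regard $f\one_{\bR\setminus X_k}$ as the near part of $f$ and $f\one_{X_k}$ as the far part. Accordingly we put
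$$
a_Q:=\cE_Q(f\one_{\bR\setminus X_k}),\qquad b_Q:=\cE_Q(f\one_{X_k}),\qquad g_k:=\sum_{Q\in\cQ_k}b_Q\one_Q,
$$
and we abbreviate
$$
Y:=B\int_{\bR}|f|^2Mw\,dx.
$$

\begin{lemma}\label{split}
We have
\begin{align}
\sum_Q|Q|\,w^*_Q\,a_Q^2&\leq NY,\label{near}\\
\sum_k2^k\|g_k\|^2_{2,\infty}&\leq Ne^{-2L}Y,\label{farweak}\\
\sum_Q|Q|\,w^*_Q\,b_Q^2&\leq Ne^{-2L}\log(e^eK)\,Y.\label{farstrong}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{bessel}, the left side of \eqref{near} is at most
$$
N\sum_k2^k\int_{\{B\,Mw>2^k\}}|f|^2dx\leq NY.
$$

Put $f_k:=f\one_{X_k\setminus X_{k-1}}$. Then $f\one_{X_k}=\sum_{j\geq0}f_{k-j}$ and $\sum_k2^k\|f_k\|_2^2\leq2Y$. Let $Q\in\cQ_k$ and $j\geq0$. By \eqref{local}, \eqref{lip} and \eqref{B}, in the interior of $2^j8LQ$ we have
$$
B\,Mw\geq2^{-j}B\,w^*_{8LQ}>2^{k-j}.
$$
Thus $\operatorname{dist}(x_Q,X_{k-j})\geq2^j4L|Q|$, and Lemma \ref{far} gives
\begin{equation}\label{gk}
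g_k\leq NK^{\frac1q-\frac12}e^{-L}\sum_{j\geq0}2^{-j}M_qf_{k-j}.
\end{equation}
Take $q=2$. Since $\|M_2h\|_{2,\infty}\leq N\|h\|_2$, Minkowski's inequality yields
$$
\Big(\sum_k2^k\|g_k\|^2_{2,\infty}\Big)^{1/2}\leq Ne^{-L}\sum_{j\geq0}2^{-j/2}\Big(\sum_k2^{k-j}\|f_{k-j}\|^2_2\Big)^{1/2}.
$$
This proves \eqref{farweak}.

Next take $2/q=1+1/\log(e^eK)$, so that $K^{2/q-1}\leq e$. The maximal theorem in the form $\|Mh\|^p_p\leq N(p-1)^{-1}\|h\|_p^p$, $1<p\leq2$, gives $\|M_qh\|^2_2\leq N\log(e^eK)\|h\|^2_2$. The same summation of \eqref{gk} now bounds $\sum_k2^k\|g_k\|_2^2$ by the right side of \eqref{farstrong}. Since $\sum_{Q\in\cQ_k}|Q|b_Q^2\leq\|g_k\|^2_2$, this proves \eqref{farstrong}.
\end{proof}

For the rest of this section assume $\tau:=[w]_{A_\infty}<\infty$. Let $\Theta\geq1$. We call a function \emph{$(k,\Theta)$-simple} if it is a finite linear combination of indicators of pairwise disjoint intervals $R$ with
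\begin{equation}\label{simple}
2^k/\Theta\leq w^*_R\leq2^k\Theta.
\end{equation}
This class is preserved by $h\mapsto\Psi(h)$ whenever $\Psi(0)=0$.

A finite linear combination of indicators of \emph{dyadic} intervals $R_j$ satisfying \eqref{simple} is $(k,2\Theta)$-simple, even if the $R_j$ overlap. To see this, start with the maximal $R_j$ and halve an interval whenever it strictly contains some $R_j$. The function is constant on each final interval. Such an interval lies in some $R_j$, and either it or its parent contains some $R_j$. So the claim follows from \eqref{lip}.

\begin{lemma}\label{sum}
Let $h_k$ be $(k,\Theta)$-simple, with $h_k=0$ for all but finitely many $k$. Then for $p=1,2,3$,
$$
\int_{\bR}\Big(\sum_k|h_k|\Big)^pw\,dx\leq N\Theta^2\tau^{p-1}\sum_k2^k\|h_k\|_p^p.
$$
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(4\tau)$. The norm of $M$ on $L_{1+\varepsilon}$ is at most $N/\varepsilon$, and $(N/\varepsilon)^\varepsilon$ is bounded. By \eqref{local}, H\"older's inequality and \eqref{rhi}, for every interval $R$,
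\begin{equation}\label{wMw}
\int_R(Mw)^\varepsilon w\,dx\leq N\int_{3R}w^{1+\varepsilon}dx+2(w^*_R)^\varepsilon w(R)\leq N|R|(w^*_R)^{1+\varepsilon}.
\end{equation}
Put $\sigma_k:=2^{-k}\Theta\,Mw$. Then $\sigma_k\geq1$ a.e. on $\{h_k\neq0\}$. For $p=2,3$ the geometric series $\sum_{k:\,\sigma_k\geq1}\sigma_k^{-\varepsilon/(p-1)}$ is at most $N\tau$, and H\"older's inequality gives
$$
\Big(\sum_k|h_k|\Big)^p\leq N\tau^{p-1}\sum_k|h_k|^p\sigma_k^\varepsilon.
$$
This also holds for $p=1$. Applying \eqref{wMw} to the intervals that make up $h_k$, we get
$$
\int_{\bR}|h_k|^p\sigma_k^\varepsilon w\,dx\leq N\Theta^{1+2\varepsilon}2^k\|h_k\|_p^p,
$$
and the assertion follows.
\end{proof}

The division into three ranges in the next proof is modeled on the usual proofs of logarithmic weak type bounds; compare \cite{DLR}.

\begin{corollary}\label{tails}
We have
\begin{align}
\Big\|\sum_Qb_Q\chi_Q\Big\|^2_{L_{2,\infty}(w)}&\leq N\tau\,e^{-2L}Y,\label{tail1}\\
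\Big\|\Big(\sum_Qb^2_Q\chi_Q\Big)^{1/2}\Big\|^2_{L_{2,\infty}(w)}&\leq N\log(e\tau)\,e^{-2L}Y.\label{tail2}
\end{align}
\end{corollary}

\begin{proof}
First let $h_k\geq0$ be as in Lemma \ref{sum}, and put $Y_0:=\sum_k2^k\|h_k\|^2_{2,\infty}$. We claim that
\begin{equation}\label{model}
\begin{aligned}
\Big\|\sum_kh_k\Big\|^2_{L_{2,\infty}(w)}&\leq N\Theta^2\tau Y_0,\\
\Big\|\Big(\sum_kh^2_k\Big)^{1/2}\Big\|^2_{L_{2,\infty}(w)}&\leq N\Theta^2\log(e\tau)Y_0.
\end{aligned}
\end{equation}
We have $\sum_k2^k|\{h_k>\eta\}|\leq Y_0/\eta^2$ for all $\eta>0$. By integration, for $0<\eta\leq\lambda$,
\begin{gather*}
\sum_k2^k\int_{\{h_k>\eta\}}h_k\,dx\leq\frac{2Y_0}\eta,\qquad
\sum_k2^k\int_{\{h_k\leq\eta\}}h_k^j\,dx\leq3Y_0\eta^{j-2}\quad(j=3,4),\\
\sum_k2^k\int_{\{\eta<h_k\leq\lambda\}}h_k^2\,dx\leq Y_0\Big(1+2\log\frac\lambda\eta\Big).
\end{gather*}
Fix $\lambda>0$ and take $\eta=\lambda/\tau$. Apply Lemma \ref{sum} with $p=1$ to $h_k\one_{\{h_k>\eta\}}$, and with $p=3$ to $h_k\one_{\{h_k\leq\eta\}}$. Chebyshev's inequality gives
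$$
w\Big(\sum_kh_k>\lambda\Big)\leq N\Theta^2Y_0\Big(\frac1{\eta\lambda}+\frac{\tau^2\eta}{\lambda^3}\Big)\leq\frac{N\Theta^2\tau Y_0}{\lambda^2}.
$$
Next take $\eta=\lambda/\sqrt\tau$. Apply the lemma with $p=1$ to $\one_{\{h_k>\lambda\}}$ and to $h_k^2\one_{\{\eta<h_k\leq\lambda\}}$, and with $p=2$ to $h_k^2\one_{\{h_k\leq\eta\}}$. This gives
$$
w\Big(\sum_kh_k^2>\lambda^2\Big)\leq N\Theta^2Y_0\Big(\frac1{\lambda^2}+\frac{\log(e\tau)}{\lambda^2}+\frac{\tau\eta^2}{\lambda^4}\Big),
$$
and \eqref{model} is proved.

By monotone convergence we may replace all but finitely many $b_Q$ by zero. For $\nu\in\bZ$ put
$$
g_{k,\nu}:=\sum_{Q\in\cQ_k}b_Q\one_{Q+\nu|Q|}.
$$
By \eqref{lip} this function is $(k,4(1+|\nu|))$-simple. If $|E|<\infty$, then $|\{M\one_E>\lambda\}|\leq N|E|/\lambda$, and so
\begin{align*}
\int_Eg_{k,\nu}\,dx&\leq(1+|\nu|)\int_{\bR}g_k\,M\one_E\,dx
=(1+|\nu|)\int_0^1\int_{\{M\one_E>\lambda\}}g_k\,dx\,d\lambda\\
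&\leq N(1+|\nu|)\|g_k\|_{2,\infty}|E|^{1/2}.
\end{align*}
Hence $\|g_{k,\nu}\|_{2,\infty}\leq N(1+|\nu|)\|g_k\|_{2,\infty}$. Also
\begin{align*}
\sum_Qb_Q\chi_Q&\leq N\sum_\nu(1+|\nu|)^{-10}\sum_kg_{k,\nu},\\
\Big(\sum_Qb^2_Q\chi_Q\Big)^{1/2}&\leq N\sum_\nu(1+|\nu|)^{-5}\Big(\sum_kg^2_{k,\nu}\Big)^{1/2}.
\end{align*}
Apply \eqref{model} to $h_k=g_{k,\nu}$ and use \eqref{farweak}. The resulting bounds for the norms grow like $(1+|\nu|)^2$, so both series in $\nu$ converge and give \eqref{tail1} and \eqref{tail2}.
\end{proof}

The last lemma is a form of the weighted inequality of Chang, Wilson and Wolff \cite{CWW,Wi}. We include a proof of the version that we need.

\begin{lemma}\label{synthesis}
Suppose that $\int\psi_Q\,dx=0$ and $|\psi_Q|+|Q||\psi_Q'|\leq\chi_Q$ for every $Q$. Then for every finitely supported family of numbers $\gamma_Q$,
$$
\int_{\bR}\Big|\sum_Q\gamma_Q\psi_Q\Big|^2w\,dx\leq N\tau\sum_Q|\gamma_Q|^2|Q|\,w^*_Q.
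$$
\end{lemma}

\begin{proof}
Let $(\mathsf h_R)$ be the orthonormal Haar basis. A finite linear combination of the $\mathsf h_R$ with $R\in\cQ_k$ is $(k,8)$-simple. Thus Lemma \ref{sum} with $p=2$ gives
$$
\int_{\bR}|u|^2w\,dx\leq N\tau\sum_R|\langle u,\mathsf h_R\rangle|^2w^*_R
$$
for finite Haar sums $u$. By Fatou's lemma this holds for all $u\in L_2(\bR)$. It remains to show that the matrix
$$
\alpha_{Q,R}:=|\langle\psi_Q,\mathsf h_R\rangle|\Big(\frac{w^*_R}{|Q|w^*_Q}\Big)^{1/2}
$$
is bounded on $\ell_2$. Consider its part with $|R|=2^j|Q|$.

If $j\leq0$, then by the bound on $\psi_Q'$ and by \eqref{lip},
$$
|\langle\psi_Q,\mathsf h_R\rangle|\leq N2^j|R|^{1/2}\rho_Q(x_R)^{-10},\qquad w^*_R\leq2^{-j}\rho_Q(x_R)w^*_Q.
$$
So $\alpha_{Q,R}\leq N2^j\rho_Q(x_R)^{-9}$. The sums over $R$ are at most $N$, and the sums over $Q$ are at most $N2^j$.

Let $j>0$. Since $\psi_Q$ has mean zero, it has a primitive bounded by $N|Q|\rho_Q^{-9}$. Therefore
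$$
|\langle\psi_Q,\mathsf h_R\rangle|\leq N|Q||R|^{-1/2}\sum_z\rho_Q(z)^{-9},
$$
where $z$ runs over the endpoints and the center of $R$. For each such $z$ we have $w^*_R\leq2\rho_Q(z)w^*_Q$. So $\alpha_{Q,R}\leq N2^{-j/2}\sum_z\rho_Q(z)^{-8}$, and the sums over $R$ and over $Q$ are at most $N2^{-j/2}$.

By Schur's test the $j$-th part has norm at most $N2^{-|j|/2}$, which is summable in $j$.
\end{proof}

\section{Proof of Theorems \ref{weak} and \ref{strong}}\label{upper}

For $Q\sim J$ put $\psi_{J,Q}:=|Q|\,\check\theta_J(\cdot-x_Q)$. For a finitely supported family $\gamma=(\gamma_{J,Q})_{Q\sim J}$ define
$$
\Sigma(\gamma):=\Big(\sum_{I\in\cI}\Big|\sum_{J\in\cJ(I)}\sum_{Q:\,Q\sim J}\gamma_{J,Q}\psi_{J,Q}\Big|^2\Big)^{1/2},\qquad
|\gamma|_Q:=\Big(\sum_{J:\,Q\sim J}|\gamma_{J,Q}|^2\Big)^{1/2}.
$$

\begin{lemma}
We have
\begin{align}
\Sigma(\gamma)&\leq N\sum_Q|\gamma|_Q\,\chi_Q,\label{sigma1}\\
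\int_{\bR}\Sigma(\gamma)^2w\,dx&\leq N[w]_{A_\infty}\sum_Q|\gamma|_Q^2\,|Q|\,w^*_Q.\label{sigma2}
\end{align}
\end{lemma}

\begin{proof}
For $J\in\cJ(I)$ let $z_J$ be an endpoint of $I$ nearest to $\xi_J$. By \eqref{whitney}, $\theta_J(\cdot+z_J)$ is supported in $\{2|J|\leq|\xi|\leq12|J|\}$. Hence $\psi(x):=\mathrm e(-z_Jx)\psi_{J,Q}(x)$ has mean zero, and integration by parts gives $|\psi|+|Q||\psi'|\leq N\chi_Q$.

Recall that $\cJ(I)$ has at most $N$ members of each length. So \eqref{sigma1} follows from Minkowski's inequality. For the same reason $\cJ(I)$ splits into at most $N$ subfamilies, in each of which $z_J$ is constant and the lengths are distinct. Apply Lemma \ref{synthesis} to each subfamily and sum over $I$ to get \eqref{sigma2}.
\end{proof}

By \eqref{expansion} with $m=1$, each $S_If$ is an $L_2$ limit of finite sums of the terms $\phi_J*f(x_Q)\psi_{J,Q}$ with $J\in\cJ(I)$. Thus $\cS f$ is an a.e. limit of functions $\Sigma(\gamma)$, where
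\begin{equation}\label{gamma}
\gamma_{J,Q}=\phi_J*f(x_Q)\ \text{ on a finite set of pairs},\qquad\gamma_{J,Q}=0\ \text{ elsewhere}.
\end{equation}
By Fatou's lemma it suffices to estimate these functions in place of $\cS f$.

\begin{proof}[Proof of \eqref{weakS}]
Take $L=1$ and $B=8$. Split \eqref{gamma} as $\gamma=\gamma'+\gamma''$, by writing $f=f\one_{\bR\setminus X_k}+f\one_{X_k}$ when $Q\in\cQ_k$. Then $|\gamma'|_Q\leq a_Q$ and $|\gamma''|_Q\leq b_Q$. By \eqref{sigma2} and \eqref{near},
$$
\|\Sigma(\gamma')\|^2_{L_2(w)}\leq N\tau Y.
$$
By \eqref{sigma1} and \eqref{tail1},
$$
\|\Sigma(\gamma'')\|^2_{L_{2,\infty}(w)}\leq N\tau Y.
$$
Since $\Sigma(\gamma)\leq\Sigma(\gamma')+\Sigma(\gamma'')$, we obtain \eqref{weakS}.
\end{proof}

\begin{proof}[Proof of \eqref{weakG}]
Let $m\in\Phi_I$. All derivatives of $m$ vanish at the endpoints of $I$, so Taylor's formula gives
$$
|m^{(j)}(\xi)|\leq|I|^{-10}\operatorname{dist}(\xi,\bR\setminus I)^{10-j},\qquad0\leq j\leq10.
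$$
For $J\in\cJ(I)$, it follows from \eqref{whitney} that $|(m\theta_J)^{(j)}|\leq N(|J|/|I|)^{10}|J|^{-j}$. Hence by \eqref{expansion},
$$
|\check m*f|\leq N\sum_{J\in\cJ(I)}\sum_{Q:\,Q\sim J}\Big(\frac{|J|}{|I|}\Big)^{10}|\phi_J*f(x_Q)|\,\chi_Q
$$
everywhere. The right side does not depend on $m$, and
$$
\sum_{J\in\cJ(I)}\sum_{Q:\,Q\sim J}(|J|/|I|)^{20}\chi_Q\leq N.
$$
The Cauchy-Schwarz inequality now gives
$$
(\cG f)^2\leq N\sum_Q\cE_Q(f)^2\chi_Q\leq N\sum_Qa_Q^2\chi_Q+N\sum_Qb_Q^2\chi_Q.
$$
Take $B=8L$. For the first sum use $\int\chi_Qw\,dx\leq N|Q|w^*_Q$ and \eqref{near}, and for the second use \eqref{tail2}. We get
$$
\|\cG f\|^2_{L_{2,\infty}(w)}\leq NL\big(1+e^{-2L}\log(e\tau)\big)\int_{\bR}|f|^2Mw\,dx.
$$
The choice $L=\lceil\ell(\tau)\rceil$ gives \eqref{weakG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Put $h:=w^s$ and $V:=M_sw=(Mh)^{1/s}$. Integrating \eqref{dist}, we get the Coifman-Rochberg bound $\langle V\rangle_R\leq N(s)(h^*_R)^{1/s}$. Together with \eqref{local} it implies
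\begin{equation}\label{CR}
[V]_{A_1}\leq N(s),\qquad(h^*_R)^{1/s}\leq V^*_R\leq N(s)(h^*_R)^{1/s}.
\end{equation}
Since $h^*_Q\leq8Lh^*_{8LQ}$, the weight $V$ satisfies \eqref{B} with $B=N(s)L^{1/s}$. Apply \eqref{sigma2}, \eqref{near} and \eqref{farstrong} to $V$, with $\gamma$ as in \eqref{gamma}. Since $|\gamma|_Q\leq a_Q+b_Q$, we get
$$
\int_{\bR}(\cS f)^2V\,dx\leq N(s)L^{1/s}\big(1+e^{-2L}\log(e^eK)\big)\int_{\bR}|f|^2MV\,dx.
$$
Now take $L=\lceil\ell(K)\rceil$, and use $w\leq V$ and $MV\leq N(s)V$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{lower}

Lemma \ref{far} says that, at a single scale, only an exponentially small fraction of the energy of $f$ travels $L$ wavelengths. We first show that a fraction $e^{-NL}$ can do so. Repeating this on $e^{NL}$ scales, we then move a fixed proportion of the energy to a set where the weight is $L$ times larger.

Let $L\geq4$ be an integer. On $\bT=\bR/\bZ$ consider the arcs
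$$
A:=[-\tfrac14,\tfrac14],\qquad C_0:=\{|y-\tfrac12|<\tfrac1{4L}\},\qquad C_1:=\{|y-\tfrac12|<\tfrac1{2L}\}.
$$

\begin{lemma}\label{block}
There is a function $v$ on $\bT$, equal to $\one_A$ times a trigonometric polynomial, such that
$$
\|v\|_2=1,\qquad\|v\|_\infty+\sup_k|k\,\hat v(k)|\leq e^{NL},\qquad\hat v(k)=0\quad(L<|k|\leq3L).
$$
Moreover $u(y):=\sum_{|k|\leq L}\hat v(k)\mathrm e(ky)$ and $\delta:=\|u\|_2^2$ satisfy
$$
e^{-NL}\leq\delta\leq1,\qquad\int_{C_0}|u|^2dy\geq\frac\delta{24}.
$$
\end{lemma}

\begin{proof}
We use the Tur\'an-Nazarov inequality \cite{Na}: if a trigonometric polynomial $P$ has at most $j$ nonzero coefficients and $E\subset\bT$ has positive measure, then $\|P\|_\infty\leq(N/|E|)^j\sup_E|P|$. The set $E=\{y\in A:|P(y)|^2\leq4\int_A|P|^2\}$ has measure at least $1/4$. Hence
$$
\|P\|_2^2\leq e^{NL}\int_A|P|^2dy
$$
for all $P$ of degree at most $3L$. Let $\Pi$ be the orthogonal projection onto these polynomials. Then $P\mapsto\Pi(\one_AP)$ is positive definite on the range of $\Pi$, and its inverse has norm at most $e^{NL}$.

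Choose $P$ in this range and $a>0$ so that
$$
\Pi(\one_AP)=a\sum_{|k|\leq L}\mathrm e\big(k(y-\tfrac12)\big),\qquad\|\one_AP\|_2=1,
$$
and put $v:=\one_AP$. Then $u=\Pi v$ and $\|u\|_2\leq1\leq\|P\|_2\leq e^{NL}\|u\|_2$. This gives the bounds for $\delta$. It also gives $\|P\|_\infty+\|P'\|_\infty\leq e^{NL}$, and hence the bounds for $v$ and $\hat v$.

Finally, $u=a\sum_{|k|\leq L}\cos(2\pi k(y-\frac12))$. On $C_0$ all these cosines are nonnegative, and at least $L$ of them exceed $1/2$. So $\int_{C_0}|u|^2dy\geq a^2L/8$, while $\delta=a^2(2L+1)\leq3a^2L$.
\end{proof}

Put $n:=\lceil1/\delta\rceil$. For $y=(y_1,\dots,y_{n+1})\in\bT^{n+1}$ define
\begin{align*}
F(y)&:=\sqrt2\,\one_A(y_{n+1})\prod_{j=1}^nv(y_j),\\
W(y)&:=L\sum_{l=1}^n\one_{C_0}(y_l)\prod_{j<l}\one_A(y_j)+L\one_{C_1}(y_{n+1})\prod_{j=1}^n\one_A(y_j),\\
Z(y)&:=\sum_{l=1}^n(1-\delta)^{n-l}|u(y_l)|^2\prod_{j<l}|v(y_j)|^2.
\end{align*}
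The terms of $W$ have disjoint supports, so $W$ takes only the values $0$ and $L$. Also
$$
\|F\|_2=1,\qquad\int W\,dy=1,\qquad FW=0.
$$
Multiply the $l$-th term of $Z$ by the $l$-th term of $W$ and discard the other products. Lemma \ref{block} then gives
\begin{equation}\label{ZW}
\int ZW\,dy\geq\frac L{24}\big(1-(1-\delta)^n\big)\geq\frac L{40}.
\end{equation}
The same lemma shows that $n\leq e^{NL}$ and $\|Z\|_\infty\leq\exp(e^{NL})$.

\vspace{2mm}

Next we identify $Z^{1/2}$ as a square function of $F$. A \emph{window} in $\bZ^d$ is a set of the form
$$
E=\{k\in\bZ^d:\ |k_l|\leq3L,\ \ k_j=\kappa_j\text{ for }j>l\},
$$
where $1\leq l\leq d$ and the integers $\kappa_j$ are given. A family $\cB$ of pairwise disjoint windows is \emph{adapted} to $H\in L_2(\bT^d)$ if, for each of its windows $E$, $\hat H(k)=0$ whenever $k\in E$ and $|k_l|>L$. Let $H_E$ be the Fourier projection of $H$ onto $E$, and put
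$$
\cS_\cB H:=\Big(\sum_{E\in\cB}|H_E|^2\Big)^{1/2}.
$$
If $P$ is a partial Fourier sum of $H$, then $\cB$ is also adapted to $P$, and
\begin{equation}\label{approx}
\|\cS_\cB H-\cS_\cB P\|_2\leq\|H-P\|_2.
\end{equation}

Let $\cB_0$ consist of the windows in $\bZ^{n+1}$ with $l\leq n$, with $|\kappa_j|>3L$ for $l<j\leq n$, and with $\kappa_{n+1}$ arbitrary. These windows are pairwise disjoint and adapted to $F$. Since $\sum_{|k|>3L}|\hat v(k)|^2=1-\delta$, Parseval's identity gives
\begin{equation}\label{SF}
(\cS_{\cB_0}F)^2=Z.
\end{equation}

To return to the line we use a familiar device (cf. \cite{Bo}). For a function $U$ on $\bT^d$ and a positive multiple $\Lambda$ of $4L$, put
$$
U^\Lambda(x):=U(\Lambda x,\Lambda^2x,\dots,\Lambda^dx),\qquad x\in\bR.
$$
If $U$ is Riemann integrable, then
\begin{equation}\label{weyl}
\int_0^1U^\Lambda dx\to\int_{\bT^d}U\,dy\qquad\text{as }\Lambda\to\infty.
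\end{equation}
This is clear for characters, and the general case follows by approximation from above and below.

Fix a Schwartz function $\zeta$ with $\hat\zeta$ supported in $[-1,1]$ and $|\zeta|\geq1$ on $[0,1]$. For every nonnegative $1$-periodic function $g$,
\begin{equation}\label{periodic}
\int_{\bR}|\zeta|^2g\,dx\leq N\int_0^1g\,dx.
\end{equation}

\begin{lemma}\label{transfer}
Let $\cB$ be adapted to a trigonometric polynomial $P$ on $\bT^d$, and let $f:=\zeta P^\Lambda$. For all large $\Lambda$ there is a family $\cI$ of pairwise disjoint intervals such that
$$
\cS f=|\zeta|\,(\cS_\cB P)^\Lambda,\qquad\cG f\geq c\,\cS f,
$$
and $\#\cI$ does not exceed the number of nonzero coefficients of $P$.
\end{lemma}

\begin{proof}
Discard the windows with $P_E=0$. To each remaining window $E$ assign the interval $I_E$ with center $\xi_E:=\sum_{j>l}\kappa_j\Lambda^j$ and length $4L\Lambda^l$. For fixed $k\in\bZ^d$, as $\Lambda\to\infty$,
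\begin{equation}\label{limit}
\Lambda^{-l}\Big|\sum_jk_j\Lambda^j-\xi_E\Big|\to
\begin{cases}|k_l|&\text{if }k_j=\kappa_j\text{ for all }j>l,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
The limit exceeds $3L$ if $k\notin E$. It is at most $L$ if $k\in E$ and $\hat P(k)\neq0$.

Fix $m_0\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac13,\frac13]$, and put $m_E(\xi):=m_0((\xi-\xi_E)/|I_E|)$. Then $cm_E\in\Phi_{I_E}$, and by \eqref{limit}
$$
S_{I_E}f=\check m_E*f=\zeta\,(P_E)^\Lambda
$$
for large $\Lambda$.

It remains to check disjointness. Let $E\neq E'$ have indices $l\leq l'$. The point $k=(0,\dots,0,\kappa_{l+1},\dots,\kappa_d)$ lies in $E$, so it does not lie in $E'$. By \eqref{limit}, the limit of $\Lambda^{-l'}|\xi_E-\xi_{E'}|$ exceeds $3L$, and it is infinite if $l=l'$. If $l<l'$ then $|I_E|=o(\Lambda^{l'})$. In both cases $I_E\cap I_{E'}=\emptyset$ for large $\Lambda$.
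\end{proof}

For the weak type bound we use $T$ independent copies of the construction. Write the points of $\bT^{T(n+1)+1}$ as $(y^1,\dots,y^T,y_*)$, with $y^m\in\bT^{n+1}$ and $y_*\in\bT$. Put
$$
F_m:=F(y^m),\qquad\mu_0:=1,\qquad\mu_m:=W(y^1)\cdots W(y^m).
$$
Note that $\mu_m$ takes only the values $0$ and $L^m$.

\begin{lemma}\label{maximal}
The function $\mu^\Lambda_T$ has mean $1$ over $[0,1]$. For $1\leq m\leq T$,
$$
M(\mu_T^\Lambda)\leq8L^{m-1}\quad\text{on }\{F_m^\Lambda\neq0\}.
$$
\end{lemma}

\begin{proof}
Since $4L$ divides $\Lambda$, up to null sets $W$ depends only on the first digit in base $\Lambda$ of each coordinate. For $x$ uniform in $[0,1]$, the first digits of the fractional parts of $\Lambda x,\Lambda^2x,\dots$ are independent and uniform. This proves the first assertion.

We have $\mu_T\leq L^{m-1}W(y^m)\cdots W(y^T)$, and $M$ commutes with dilations. So it suffices to prove the second assertion for $m=1$ and arbitrary $T$. Consider the intervals
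$$
\Lambda^{-l}(\nu+\tfrac14,\nu+\tfrac34)\quad(1\leq l\leq n),\qquad\Lambda^{-l}(\nu,\nu+1)\quad(l=n+1),
$$
where $\nu\in\bZ$ and the dilations are about the origin. Keep those intervals $\Gamma$ on which $\Lambda^jx\in A$ for all $j<l$. The function $\one_A(\Lambda^jx)$ with $j<l$ is constant on every interval of level $l$. Hence the retained intervals are pairwise disjoint, and
$$
\mu_1^\Lambda=L\sum_\Gamma\one_{L^{-1}\Gamma}\quad\text{a.e.},
$$
where $L^{-1}\Gamma$ is concentric with $\Gamma$. The remaining factor $(W(y^2)\cdots W(y^T))^\Lambda$ has mean $1$ and period $\Lambda^{-n-2}$, and $|L^{-1}\Gamma|$ is a multiple of this period. Thus the integral of $\mu_T^\Lambda$ over $L^{-1}\Gamma$ equals $|\Gamma|$.

If $F_1^\Lambda(x)\neq0$, then $x\notin\frac12\Gamma$ for every $\Gamma$. An interval $R\ni x$ which meets $L^{-1}\Gamma\subset\frac14\Gamma$ therefore satisfies $|R\cap\Gamma|\geq|\Gamma|/8$. Summing over such $\Gamma$, we get $\int_R\mu_T^\Lambda\,dx\leq8|R|$.
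\end{proof}

We can now prove the theorem. For $t$ and $K$ below any fixed bound, it suffices to take $w=1$, one interval $I$, and a function $f$ with spectrum in $\frac12I$. So we assume that $t$ and $K$ are large.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $T:=\lceil160\|Z\|_\infty\rceil\leq\exp(e^{NL})$, and define
$$
H:=\sum_{m=1}^T\mathrm e(my_*)\,\one_{\{\mu_{m-1}>0\}}F_m.
$$
Since $FW=0$, the terms have disjoint supports and $H\mu_T=0$. By Lemma \ref{maximal} and \eqref{weyl},
\begin{equation}\label{input}
\limsup_{\Lambda\to\infty}\int_0^1|H^\Lambda|^2M(\mu_T^\Lambda)\,dx\leq8\sum_{m=1}^T\int\mu_{m-1}|F_m|^2dy=8T.
\end{equation}

For each $m$ and each $E\in\cB_0$ take the window
$$
\bZ^{(m-1)(n+1)}\times E\times\{0\}^{(T-m)(n+1)}\times\{m\}.
$$
These windows form a family $\cB$ adapted to $H$, and by \eqref{SF}
$$
(\cS_\cB H)^2=\sum_{m=1}^T\one_{\{\mu_{m-1}>0\}}Z(y^m).
$$
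Under the probability measure $\mu_T\,dy$ all the indicators equal $1$, and the variables $Z(y^m)$ are independent and identically distributed. By \eqref{ZW} their mean $z$ is at least $L/40\geq1/10$. Their variance is at most $z\|Z\|_\infty$. By Chebyshev's inequality, the probability that $(\cS_\cB H)^2\leq TL/80$ is at most
$$
\frac{4\|Z\|_\infty}{Tz}\leq\frac14.
$$
In view of \eqref{approx}, we can fix a partial Fourier sum $P$ of $H$ such that
\begin{equation}\label{P}
L^T\|H-P\|^2_2\leq\frac1t,\qquad\int_{\{(\cS_\cB P)^2>TL/100\}}\mu_T\,dy>\frac12.
\end{equation}

Next we turn $\mu:=\mu_T^\Lambda$ into an $A_1$ weight, by one step of Rubio de Francia's iteration. The function $\mu$ is periodic with mean $1$, so $\mu^*_R\geq1$ for every interval $R$. Also $M\mu\leq L^T$. Integrating \eqref{dist} over $1\leq\lambda\leq L^T$, we get
$$
\langle M\mu\rangle_R\leq t_L\,\mu^*_R,\qquad t_L:=1+NT\log L.
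$$
Hence $M(M\mu)\leq t_LM\mu$. The number $t_L$ does not depend on $\Lambda$, and $t_L\leq\exp(e^{NL})$. Since $t$ is large, we may choose $L$ at the outset so that
$$
L\geq4,\qquad L\geq c\,\ell(t),\qquad2t_L\leq t.
$$
Put
$$
w:=\mu+\frac2t\,M\mu.
$$
This weight is $1$-periodic and at most $2L^T$. Moreover $Mw\leq2M\mu\leq tw$, that is, $[w]_{A_1}\leq t$.

Let $f:=\zeta P^\Lambda$, with $\Lambda$ large, and take $\cI$ from Lemma \ref{transfer}. Since $H^\Lambda\mu=0$, it follows from \eqref{periodic}, \eqref{input}, \eqref{P} and \eqref{weyl} that
$$
\int_{\bR}|f|^2w\,dx\leq\frac Nt\int_0^1|H^\Lambda|^2M\mu\,dx+NL^T\int_0^1|H^\Lambda-P^\Lambda|^2dx\leq\frac{NT}t.
$$
The set in \eqref{P} is open. Approximate its indicator from below by continuous functions and use \eqref{weyl}. Since $w\geq\mu$, for large $\Lambda$ the set of $x\in[0,1]$ with $\cS f(x)^2>TL/100$ has $w$-measure at least $1/2$. As $\cG f\geq c\,\cS f$, we conclude that
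$$
\|\cG f\|^2_{L_{2,\infty}(w)}\geq c\,TL\geq c\,t\,\ell(t)\int_{\bR}|f|^2w\,dx.
$$
This is assertion (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Here one copy is enough. Let $P$ be the partial Fourier sum of $F$ over the cube $\{|k_j|\leq K_0\text{ for all }j\}$. The function $F$ is a tensor product of unit vectors, so Lemma \ref{block} gives
$$
\|F-P\|^2_2\leq(n+1)e^{NL}/K_0.
$$
Choose an integer $K_0\leq e^{NL}$, with a larger $N$, so that $L\|F-P\|_2^2\leq1/160$. Then $P$ has at most $(2K_0+1)^{n+1}\leq\exp(e^{NL})$ nonzero coefficients. Since $K$ is large, we may choose $L\geq4$ so that this number is at most $K$ and $L\geq c\,\ell(K)$.

We have $W^{1/s}=L^{1/s-1}W\leq L$. Hence \eqref{SF}, \eqref{ZW} and \eqref{approx} give
\begin{equation}\label{last}
\Big(\int(\cS_{\cB_0}P)^2W^{1/s}dy\Big)^{1/2}\geq\Big(\frac{L^{1/s}}{40}\Big)^{1/2}-\Big(\frac1{160}\Big)^{1/2}\geq\Big(\frac{L^{1/s}}{160}\Big)^{1/2}.
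\end{equation}
Put $w:=(W^\Lambda)^{1/s}$ and $f:=\zeta P^\Lambda$, and take $\cI$ from Lemma \ref{transfer}. Then $M_sw\leq L$ everywhere. By Lemma \ref{maximal} with $T=1$, we have $M_sw\leq8$ on $\{F^\Lambda\neq0\}$. Thus \eqref{periodic} and \eqref{weyl} show that, for large $\Lambda$,
$$
\int_{\bR}|f|^2M_sw\,dx\leq N\int_0^1\big(|F^\Lambda|^2+L|F^\Lambda-P^\Lambda|^2\big)dx\leq N.
$$
On the other hand, \eqref{last} and \eqref{weyl} give $\int_{\bR}(\cS f)^2w\,dx\geq cL^{1/s}\geq c\,\ell(K)^{1/s}$. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983), 163--168.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. \textbf{60} (1985), 217--246.

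\bibitem{DFPR} F. Di Plinio, M. Fl\'orez-Amatriain, I. Parissis and L. Roncal, \emph{Pointwise localization and sharp weighted bounds for Rubio de Francia square functions}, Publ. Mat. \textbf{69} (2025), 445--471.

\bibitem{DLR} C. Domingo-Salazar, M. Lacey and G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.

\bibitem{FA} M. Fl\'orez-Amatriain, \emph{Fefferman-Stein type inequalities for Rubio de Francia square functions}, arXiv:2612.01810.

\bibitem{GRS} R. Garg, L. Roncal and S. Shrivastava, \emph{Quantitative weighted estimates for Rubio de Francia's Littlewood-Paley square function}, J. Geom. Anal. \textbf{31} (2021), 748--771.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. \textbf{263} (2012), 3883--3899.

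\bibitem{KKL} I. Kim, K.-H. Kim and S. Lim, \emph{Parabolic Littlewood-Paley inequality for a class of time-dependent operators of arbitrary order, and applications to higher order stochastic PDE}, arXiv:1503.02369.

\bibitem{Kr14} S. Kr\'ol, \emph{Fourier multipliers on weighted $L^p$ spaces}, Math. Res. Lett. \textbf{21} (2014), 807--830.

\bibitem{Kr26} S. Kr\'ol, \emph{A counterexample to the weighted endpoint estimate for the Rubio de Francia square function}, arXiv:2612.02871.

\bibitem{LNO} A. K. Lerner, F. Nazarov and S. Ombrosi, \emph{On the sharp upper bound related to the weak Muckenhoupt-Wheeden conjecture}, Anal. PDE \textbf{13} (2020), 1939--1954.

\bibitem{LOP} A. K. Lerner, S. Ombrosi and C. P\'erez, \emph{$A_1$ bounds for Calder\'on-Zygmund operators related to a problem of Muckenhoupt and Wheeden}, Math. Res. Lett. \textbf{16} (2009), 149--156.

\bibitem{Na} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. \textbf{5} (1994), 663--717.

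\bibitem{RdF} J. L. Rubio de Francia, \emph{A Littlewood-Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~2, 1--14.

\bibitem{SS} V. Shakhmurov and R. Shahmurov, \emph{A counterexample to Rubio de Francia's weighted Littlewood-Paley conjecture}, arXiv:2611.36754.

\bibitem{Wi} M. Wilson, \emph{Weighted Littlewood-Paley Theory and Exponential-Square Integrability}, Lecture Notes in Math. \textbf{1924}, Springer, 2008.

\end{thebibliography}

\end{document}
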